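\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Cent}{C}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[Primitive Brauer relations in positive characteristic]
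{The classification of primitive Brauer relations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Brauer relation of a finite group $G$ over a field $F$ is a formal difference
of two finite $G$-sets with isomorphic permutation modules over $F$. For $F$ of
characteristic $p>0$, Bartel and Spencer reduced the classification of Brauer
relations to the case of $(p,p)$-Dress groups, which they left open. We settle
that case. As a result we determine exactly which finite groups have relations
that do not come from proper subquotients, and we give the structure and
generators of the primitive quotient for every finite group. For
$(p,p)$-Dress groups the answer is governed by the connected components of a
graph. We prove a sharp bound for their number, and show that every non-empty
finite graph occurs, up to replacing vertices by cliques.
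\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper completes the description of the pairs of finite $G$-sets, for $G$ a
finite group, whose permutation modules are isomorphic in characteristic $p>0$.
We begin with the language in which the answer is phrased.

The \emph{Burnside ring} $\B(G)$ is the Grothendieck ring of finite $G$-sets. It
has a $\Z$-basis consisting of the sets $G/H$, one for each conjugacy class of
subgroups, and we abbreviate $[G/H]$ to $H$. For a commutative ring $F$, the
assignment $X\mapsto F[X]$ defines a homomorphism from $\B(G)$ to the
Grothendieck ring, with respect to direct sums, of finitely generated
$F[G]$-modules. Its kernel $\K_F(G)$ is the group of \emph{Brauer relations over
$F$}, or \emph{relations} for short. A relation is \emph{imprimitive} if it is a
sum of relations induced from proper subgroups and relations inflated from
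proper quotients. The quotient of $\K_F(G)$ by the imprimitive relations is
denoted by $\Prim_F(G)$. By induction on the order, generators of $\Prim_F(U)$
for all subquotients $U$ of $G$ yield generators of $\K_F(G)$. The problem is
therefore to compute $\Prim_F$.

In characteristic $0$ this was done for groups of prime power order by Tornehave
and by Bouc \cite{Bouc}, and in general by Bartel and Dokchitser \cite{BD}, whose
introduction describes the history and the arithmetic applications. Positive
characteristic was taken up by Bartel and Spencer \cite{GFI,BS}, see also
\cite{Spencer}. Their results involve three classes of groups. For primes $p$
and $q$, possibly equal, a finite group is \emph{$q$-quasi-elementary} if some
cyclic normal subgroup has $q$-power index. It is \emph{$p$-hypo-elementary} if
its quotient by some normal $p$-subgroup is cyclic, and it is a
\emph{$(p,q)$-Dress group} if such a quotient is $q$-quasi-elementary. The main
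theorem of \cite{BS} gives necessary conditions for $\Prim_F(G)$ to be
non-trivial, and describes this group unless $G$ is a $(p,p)$-Dress group. The
$(p,p)$-Dress groups are left there as an open problem.

We solve that problem. The answer uses the following data.

\begin{definition}\label{def:graph}
Let $G=C\rtimes P$, where $C$ is cyclic of order prime to $p$, and $P$ is a
$p$-group acting non-trivially on $C$. Let $l_1,\ldots,l_t$ be the primes
dividing $\#C$, let $C_{l_j}\le C$ be the subgroup of order $l_j$, and put
$$
K=\ker(P\to\Aut C),\qquad K_j=\ker\bigl(P\to \Aut(C/C_{l_j})\bigr).
$$
Let $\cX$ be the set of subgroups $H\le P$ with $H\cap K=\{1\}$. We call
$H,H'\in\cX$ \emph{linked} if
$$
\langle H,H'\rangle\ne P\qquad\text{or}\qquad
H\cap K_j=H'\cap K_j\ \text{ for some }j.
$$
The vertices of the graph $\Gamma(G)$ are the members of $\cX$ of largest order,
and two distinct vertices are adjacent if they are linked. For $H,H'\in\cX$ of
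equal order we put, with $\mu$ the M\"obius function,
$$
\Theta(H,H')=\sum_{U\le C}\mu(\#U)\,(UH-UH')\in\B(G).
$$
\end{definition}

Our main result places no restriction on the group.

\begin{theorem}\label{thm:main}
Let $F$ be a field of characteristic $p>0$, or more generally a commutative
local ring of residue characteristic $p$, and let $G$ be a finite group. Below,
$l$ and $q$ denote primes with $l\ne p$.
\begin{enumerate}[leftmargin=*,label={\upshape(\Alph*)}]
\item The group $\Prim_F(G)$ is non-trivial if and only if one of the following
holds:
\begin{enumerate}[leftmargin=*,label={\upshape(\roman*)}]
\item $G$ is quasi-elementary of order prime to $p$, and $\Prim_\Q(G)\ne0$;
\item $G=W\rtimes D$, where $W=(C_l)^d$ with $d\ge1$, and $D$ is a non-trivial
$(p,q)$-Dress group acting faithfully and irreducibly on $W$;
\item $G=W\rtimes D$, where $W=(C_l)^2$, and $D$ is a non-trivial $q$-group of
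diagonal matrices in $\GL_2(\F_l)$;
\item $G$ has a non-abelian minimal normal subgroup $W$ with trivial
centraliser, and $D=G/W$ is a $(p,q)$-Dress group;
\item $G$ is as in Definition \ref{def:graph}, with $K=\{1\}$ and $t\ge2$, and
$K_1,\ldots,K_t$ have the same non-trivial image in the Frattini quotient of $P$;
\item $G$ is as in Definition \ref{def:graph}, with $K\ne\{1\}$, and $\Gamma(G)$
is disconnected.
\end{enumerate}
In cases {\upshape(v)} and {\upshape(vi)} the order of $C$ is square-free.
\item In the respective cases, $\Prim_F(G)$ has the following structure and
generators.
\begin{enumerate}[leftmargin=*,label={\upshape(\roman*)}]
\item It equals $\Prim_\Q(G)$, which is given by \cite[Theorem A]{BD}.
\item It is isomorphic to $\Z$ if $D$ is $p$-hypo-elementary, and to $\Z/q\Z$ if
not. For $d\ge2$ it is generated by
\begin{equation}\label{eq:affine}
G-D+\sum_U\bigl(U\N_D(U)-W\N_D(U)\bigr),
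\end{equation}
where $U$ runs over the subgroups of index $l$ in $W$ up to $G$-conjugacy. For
$d=1$ it is generated by
\begin{equation}\label{eq:line}
\sum_r a_r\,(D^r-WD^r+rG-rD),
\end{equation}
where $r$ runs over the primes dividing $\#D$, the subgroup $D^r$ has index $r$
in the cyclic group $D$, and the $a_r$ are any integers for which $\sum_ra_rr$
is the greatest common divisor of these primes.
\item It is isomorphic to $\Z/q\Z$, and is generated by \eqref{eq:affine}.
\item It is isomorphic to $\Z$ if $D$ is $p$-hypo-elementary, and to $\Z/q\Z$ if
not. Every relation in which $G$ has coefficient $1$ is a generator, for
instance that of Lemma \ref{lem:coeffone}.
\item It is isomorphic to $\Z/p\Z$, and is generated by $\Theta(H_2,H_1)$, for
any subgroups $H_1,H_2$ of index $p$ in $P$ with $K_1\le H_1$ and
$K_1\not\le H_2$.
\item It is isomorphic to $(\Z/p\Z)^{c-1}$, where $c$ is the number of connected
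components of $\Gamma(G)$. If $H_1,\ldots,H_c$ are vertices, one from each
component, then the $\Theta(H_i,H_1)$ for $2\le i\le c$ form a basis.
\end{enumerate}
\end{enumerate}
\end{theorem}

The new content is cases (v) and (vi), together with the assertion that the only
other $(p,p)$-Dress groups with a primitive relation are the groups
$C_l\rtimes C_{p^k}$ in (ii). Cases (i), (ii) and (iv) are due to Bartel and
Spencer, and we give a shorter proof of them. Case (iii) corrects
\cite[Theorem 1.1]{BS} in two respects. That theorem lists only the direct
products $(C_l\rtimes D_1)\times(C_l\rtimes D_2)$, and so omits, for example,
$(C_3)^2\rtimes\{\pm1\}$ for $p\neq3$. It also gives $\Z$ in place of $\Z/q\Z$
when $D$ is $p$-hypo-elementary. The same restriction to direct products appears
in \cite[Theorem A, case (3b)]{BD}, but we use that theorem only for
quasi-elementary groups.

The elements $\Theta(H,H')$, the condition in (v), and the idea of counting the
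components of a graph of subgroups all come from
\cite[Theorem A, case (4)]{BD}, and $\Gamma(G)$ is modelled on the graph used
there. In characteristic $0$, however, a primitive relation forces $K$ to be
trivial, dihedral of order $8$, or of normal $p$-rank one. No such restriction
holds in characteristic $p$. When $\#C$ is prime, we compute the components of
$\Gamma(G)$ in closed form (Proposition \ref{prop:oneprime}). The next theorem
says how many components there can be in general, and shows that the graph can
be as complicated as one likes.

\begin{theorem}\label{thm:graphs}
Let $p$ be any prime, and consider the groups $G$ of Definition \ref{def:graph}
with $K\ne\{1\}$.
\begin{enumerate}[leftmargin=*,label={\upshape(\alph*)}]
\item The graph $\Gamma(G)$ has at most $p^t$ components, and for every $t\ge1$
this bound is attained.
\item For every non-empty finite simple graph $\Delta$ there are such a group
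$G$ and a surjection from the vertices of $\Gamma(G)$ to those of $\Delta$,
such that two distinct vertices of $\Gamma(G)$ are adjacent if and only if their
images are equal or adjacent.
\end{enumerate}
In particular, every finite elementary abelian $p$-group is isomorphic to
$\Prim_F(G)$ for some $G$.
\end{theorem}

The proof treats one prime $q$ at a time. In Section \ref{sec:first} we use an
idempotent of Dress to express the localisation of $\Prim_F(G)$ at $q$ inside
the Burnside ring of the largest $q$-group quotient of $G$. This refines the
argument of \cite[\S4]{BD} and \cite{GFI}, which multiplies by a relation in
which $G$ has coefficient $1$. Dress groups have no such relation, but the
idempotent exists for all groups. In Section \ref{sec:reduction} we deduce that
a $(p,p)$-Dress group with a primitive relation is $p$-quasi-elementary, and we
deal with the groups that are not Dress groups. For $G=C\rtimes P$, what remains
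is a question about the kernel of restriction from $\B(P)$ to $\B(K)$, which we
answer in Section \ref{sec:qe}. Section \ref{sec:relations} verifies the
generators and ends with the proof of Theorem \ref{thm:main}. Theorem
\ref{thm:graphs} is proved in Section \ref{sec:graphs}.

\subsection*{Notation}
The prime $p$ and the ring $F$ are fixed as in Theorem \ref{thm:main}, and all
groups $G$ are finite. We shorten ``$p$-hypo-elementary'' to
``hypo-elementary'', and a \emph{Dress group} is a $(p,q)$-Dress group for some
$q$. We write $O_p(G)$ for the largest normal $p$-subgroup, $O^q(G)$ for the
smallest normal subgroup of $q$-power index, and $\Phi(G)$ for the Frattini
subgroup. Normalisers and centralisers are denoted by $\N_G(H)$ and
$\Cent_G(H)$. The localisation of $\Z$ at the prime $q$ is $\Z_{(q)}$, and
$A_{(q)}=\Z_{(q)}\otimes A$ for an abelian group $A$.

\section{Induction theorems and localisation}\label{sec:first}

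The classes of hypo-elementary groups and of $(p,q)$-Dress groups are closed
under subgroups and quotients. If $N$ is a normal $p$-subgroup of $G$, then $G$
lies in one of these classes if and only if $G/N$ does. In a hypo-elementary
group the commutator subgroup is a $p$-group, so normal subgroups of order prime
to $p$ are central.

\begin{lemma}\label{lem:Dress}
Let $q\ne r$ be primes.
\begin{enumerate}[leftmargin=*,label={\upshape(\alph*)}]
\item $G$ is a $(p,q)$-Dress group if and only if $O^q(G)$ is hypo-elementary.
\item If $G$ is both $(p,q)$-Dress and $(p,r)$-Dress, then it is
hypo-elementary.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A $(p,q)$-Dress group has a normal hypo-elementary subgroup of $q$-power
index, and this contains $O^q(G)$. Conversely, if $O^q(G)$ is hypo-elementary,
then $G/O_p(O^q(G))$ is $q$-quasi-elementary.

(b) Every Sylow subgroup of $G/O_p(G)$ is normal and cyclic.
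\end{proof}

For $U\le G$, let $f_U\colon\B(G)\to\Z$ be the ring homomorphism that counts
$U$-fixed points. We use the same symbol after localisation. An element of
$\B(G)$ is determined by its images under all the $f_U$, and $f_G$ is the
coefficient of $G$.

\begin{theorem}[Artin, Conlon]\label{thm:Conlon}
An element of $\B(G)$ lies in $\K_\Q(G)$ if and only if it is killed by $f_U$
for all cyclic $U\le G$. It lies in $\K_F(G)$ if and only if it is killed by
$f_U$ for all hypo-elementary $U\le G$.
\end{theorem}
\begin{proof}
For fields, see \cite[\S\S5.5--5.6]{Benson} or \cite[\S81B]{CR2}. If $F$ is local
with residue field $k$, then $\K_F(G)\subseteq\K_k(G)=\K_{\F_p}(G)$. Conversely,
if $X-Y\in \K_{\F_p}(G)$, then $\F_p[X]\cong\F_p[Y]$ by the Krull--Schmidt
theorem. An isomorphism is a matrix that is constant on the $G$-orbits of
$X\times Y$. It lifts to an integer matrix with the same property, whose
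determinant is prime to $p$, and hence a unit in $F$.
\end{proof}

\begin{theorem}[Dress, Gluck, Yoshida]\label{thm:idempotent}
Let $q$ be a prime, and let $\mu(U,H)$ be the M\"obius function of the subgroup
lattice of $G$. The element
$$
e_q=\frac1{\#G}\sum_{O^q(G)\le H\le G}\ \sum_{U\le H}\#U\cdot\mu(U,H)\cdot U
$$
of $\Q\otimes\B(G)$ lies in $\B(G)_{(q)}$. It satisfies $f_H(e_q)=1$ if
$H\ge O^q(G)$, and $f_H(e_q)=0$ otherwise.
\end{theorem}
\begin{proof}
A subgroup $H$ contains $O^q(G)$ if and only if $O^q(H)=O^q(G)$. So this is the
primitive idempotent of $\B(G)_{(q)}$ attached to the $q$-perfect subgroup
$O^q(G)$; see \cite{Dress,Gluck,Yoshida} or \cite[\S5.4]{Benson}.
\end{proof}

Fix a prime $q$ and put $L=O^q(G)$. Taking $L$-fixed points defines a map
$$
\rho\colon\B(G)_{(q)}\to\B(G/L)_{(q)},
$$
which sends $H$ to $H/L$ if $H\ge L$, and to $0$ otherwise. For $H\ge L$ we have
$f_{H/L}\circ\rho=f_H$. Define
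$$
J_q(G)=\{x\in\B(G/L)_{(q)}: f_{H/L}(x)=0\text{ for all hypo-elementary }H\ge L\}.
$$
If $L\le H\le G$, then $O^q(H)=L$, so $J_q(H)\subseteq\B(H/L)_{(q)}$. If $N$ is
normal in $G$, then $O^q(G/N)=LN/N$, so $J_q(G/N)\subseteq\B(G/LN)_{(q)}$. We can
therefore induce and inflate to $G/L$, and set
$$
I_q(G)=\sum_{L\le H\lneq G}\Ind J_q(H)+
\sum_{\{1\}\ne N\trianglelefteq G}\Inf J_q(G/N).
$$

\begin{theorem}\label{thm:local}
The map $\rho$ induces an isomorphism
$$
\Prim_F(G)_{(q)}\cong J_q(G)/I_q(G).
$$
In the definition of $I_q(G)$ it suffices to sum over the minimal normal
subgroups $N$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:Conlon}, $\rho$ maps $\K_F(G)_{(q)}$ into $J_q(G)$. If
$x\in J_q(G)$, then $f_H(e_q\cdot\Inf x)$ equals $f_{H/L}(x)$ for $H\ge L$, and
is $0$ for all other $H$. So $e_q\cdot\Inf x$ lies in $\K_F(G)_{(q)}$ and maps
to $x$. Hence $\rho(\K_F(G)_{(q)})=J_q(G)$, and the same holds for all subgroups
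and quotients of $G$.

On basis elements one sees that $\rho$ commutes with inflation and with
induction from subgroups containing $L$, and kills everything induced from the
other subgroups. So it maps the $\Z_{(q)}$-span of the imprimitive relations onto
$I_q(G)$. A relation inflated from a proper quotient is also inflated from the
quotient by a minimal normal subgroup, which gives the last assertion.

Finally, let $\Theta\in\K_F(G)_{(q)}$ satisfy $\rho(\Theta)=0$. Then
$f_H(e_q\Theta)=0$ for all $H$, so $\Theta=(1-e_q)\Theta$. Since $f_G(1-e_q)=0$,
the element $1-e_q$ is a $\Z_{(q)}$-linear combination of proper subgroups $H$.
As $H\cdot\Theta=\Ind_H^G\Res^G_H\Theta$, it follows that $\Theta$ is in the span
of the imprimitive relations.
\end{proof}

\begin{corollary}\label{cor:core}
If $O^q(G)\cap O_p(G)\ne\{1\}$, then $\Prim_F(G)_{(q)}=0$.
\end{corollary}
\begin{proof}
Let $N$ be this intersection. Then $LN=L$, and a subgroup $H\ge L$ is
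hypo-elementary if and only if $H/N$ is. So $J_q(G/N)=J_q(G)$.
\end{proof}

The next corollary is a local form of \cite[Theorem 1.2]{GFI}.

\begin{corollary}\label{cor:notDress}
Suppose that $G$ is not a $(p,q)$-Dress group. Then $e_q\in\K_F(G)_{(q)}$, and
$f_G$ induces an isomorphism from $\Prim_F(G)_{(q)}$ to
\begin{enumerate}[leftmargin=*,label={\upshape(\alph*)}]
\item $\Z_{(q)}$, if all proper quotients of $G$ are hypo-elementary;
\item $\Z/q\Z$, if they are all $(p,q)$-Dress, but not all hypo-elementary;
\item $0$, if one of them is not $(p,q)$-Dress.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma \ref{lem:Dress}(a), no subgroup containing $L$ is hypo-elementary. So
$e_q\in\K_F(G)_{(q)}$, and $J_q(H)=\B(H/L)_{(q)}$ for all $H\ge L$. The first sum
in $I_q(G)$ is therefore the kernel of $f_{G/L}$. By Theorem \ref{thm:local},
$f_G$ identifies $\Prim_F(G)_{(q)}$ with the quotient of $\Z_{(q)}$ by the sum of
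the ideals $f_{\bar G}(\K_F(\bar G)_{(q)})$, for $\bar G$ running over the
proper quotients of $G$. Such an ideal is zero if $\bar G$ is hypo-elementary.
It contains $1$ if $\bar G$ is not $(p,q)$-Dress, by the first assertion. In the
remaining case it is $q\Z_{(q)}$: by \cite[Theorem 1.3]{GFI}, the coefficients
with which a non-hypo-elementary $(p,q)$-Dress group occurs in its own relations
are exactly the multiples of $q$.
\end{proof}

\section{Main reduction}\label{sec:reduction}

This section reduces the classification to quasi-elementary groups. The first
result extends \cite[Theorem 3.2]{BS}, which concerns $(p,q)$-Dress groups with
$q\ne p$.

\begin{theorem}\label{thm:core}
If $\Prim_F(G)\ne0$ and $O_p(G)\ne\{1\}$, then $G$ is $p$-quasi-elementary.
\end{theorem}
\begin{proof}
Choose a prime $q$ with $\Prim_F(G)_{(q)}\ne0$. If $G$ were not $(p,q)$-Dress,
then neither would be its proper quotient $G/O_p(G)$, contrary to Corollary
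\ref{cor:notDress}. So $L=O^q(G)$ is hypo-elementary. By Corollary
\ref{cor:core}, $L\cap O_p(G)=\{1\}$. Thus $O_p(G)$ embeds in the $q$-group
$G/L$, so that $q=p$. Moreover $O_p(L)=\{1\}$, so that $L$ is cyclic.
\end{proof}

\begin{corollary}\label{cor:Dress}
A Dress group $G$ with $\Prim_F(G)\ne0$ is either quasi-elementary of order
prime to $p$, or is as in Definition \ref{def:graph}.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:Conlon}, $G$ is not hypo-elementary. So if it is
$p$-quasi-elementary, then it is as in Definition \ref{def:graph}. Otherwise
$O_p(G)=\{1\}$, and $G$ is $q$-quasi-elementary for some $q\ne p$. Its Sylow
$p$-subgroup is then normal, and hence trivial.
\end{proof}

For the other groups we need standard facts, due to Gasch\"utz and Fitting,
about the Fitting subgroup $W$ of a soluble group $G$
\cite[Kapitel III, \S4]{Huppert}. One has $\Cent_G(W)\le W$, and $W/\Phi(G)$ is
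the Fitting subgroup of $G/\Phi(G)$. If $\Phi(G)=\{1\}$, then $W$ is a direct
product of abelian minimal normal subgroups of $G$, and has a complement in $G$.
By ``type (ii)'' and so on we refer to Theorem \ref{thm:main}(A).

\begin{theorem}\label{thm:notDress}
\leavevmode
\begin{enumerate}[leftmargin=*,label={\upshape(\alph*)}]
\item If $G$ is not a Dress group and $\Prim_F(G)\ne0$, then $G$ is of type
{\upshape(ii)}, {\upshape(iii)} or {\upshape(iv)}.
\item Let $G$ be of one of these types, but not of type {\upshape(ii)} with
$d=1$ and $\#D$ a prime power. Then $G$ is not a Dress group, and $f_G$ induces
an isomorphism from $\Prim_F(G)$ to the group $\Z$ or $\Z/q\Z$ named in Theorem
\ref{thm:main}{\upshape(B)}.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By Corollary \ref{cor:notDress}, there is a prime $q$ such that all proper
quotients of $G$ are $(p,q)$-Dress, and in particular soluble. Since $G$ is not
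$(p,q)$-Dress, we have $O_p(G)=\{1\}$, and $L=O^q(G)$ is not cyclic.

If $G$ has a non-abelian minimal normal subgroup $W$, then $W$ embeds in
$G/\Cent_G(W)$. So $\Cent_G(W)=\{1\}$, and $G$ is of type (iv). Otherwise $G$ is
soluble. Let $W$ be its Fitting subgroup, which has order prime to $p$.

Suppose that $\Phi(G)\ne\{1\}$. The Fitting subgroup of $G/\Phi(G)$ has order
prime to $p$, so this $(p,q)$-Dress group is $q$-quasi-elementary. The image of
$L$ in it is then cyclic and normal, whence $L\le W$. Being nilpotent with no
quotient of order $q$, the group $L$ has order prime to $q$, and $G=L\rtimes Q$
for a $q$-group $Q$. By Maschke's theorem, $L/\Phi(L)$ is a direct product of
irreducible $Q$-modules. Omitting any one factor and adjoining $Q$ gives a
maximal subgroup of $G/\Phi(L)$, so $L\cap\Phi(G)\le\Phi(L)$. Hence $L/\Phi(L)$
is cyclic, and so is $L$, a contradiction.

Therefore $G=W\rtimes D$ with $D$ acting faithfully, and
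$W=W_1\times\cdots\times W_s$ with each $W_i$ abelian and minimal normal in $G$.
If $s=1$, then $D\ne\{1\}$ since $G$ is not cyclic, and $G$ is of type (ii).

Let $s\ge2$. For each $i$, the group $W/W_i$ embeds as an abelian normal
subgroup in the $q$-quasi-elementary group $X_i=(G/W_i)/O_p(G/W_i)$. The image
$O^q(X_i)$ of $L$ is cyclic of order prime to $q$. It contains the prime-to-$q$
part of $W/W_i$, which is therefore cyclic, and it centralises the $q$-part. So
$[L,W]\le W_1\cap W_2=\{1\}$, and $L\le W$. It follows that $D$ is a $q$-group
and that $L$ is the prime-to-$q$ part of $W$. Choose a prime $l$ for which the
Sylow $l$-subgroup of $L$ is not cyclic. As that of each $W/W_i$ is cyclic, all
the $W_i$ are $l$-groups, and then $s=2$ and $W_1\cong W_2\cong C_l$. Finally
$D\ne\{1\}$, since $G$ is not an $l$-group. So $G$ is of type (iii).

(b) In all three types $\Cent_G(W)\le W$, so every minimal normal subgroup of $G$
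lies in $W$. In particular $O_p(G)=\{1\}$. Suppose that $G$ is a Dress group.
Then it is $r$-quasi-elementary for some prime $r$, so its minimal normal
subgroups have prime order. This rules out type (iv), and type (ii) with
$d\ge2$. In the remaining cases $l\nmid\#D$ and $D$ is not normal, so $r\ne l$.
The cyclic group $O^r(G)$ then contains $W$, and so equals $W$. Thus $W$ is
cyclic and $D$ is an $r$-group, which was excluded.

So Corollary \ref{cor:notDress} applies at every prime. In types (ii) and (iv),
the proper quotients of $G$ are the quotients of $D$. In type (iii), each minimal
normal subgroup $U$ has order $l$, and $G/U\cong C_l\rtimes D$ is
$q$-quasi-elementary. For at least one $U$ the action of $D$ on $W/U$ is
non-trivial, and then $G/U$ is not hypo-elementary. By the corollary and Lemma
\ref{lem:Dress}(b), $f_G$ induces the asserted isomorphism after localisation at
each prime, and hence also before localisation.
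\end{proof}

\section{Quasi-elementary groups}\label{sec:qe}

In this section we compute $\Prim_F(G)$ for the groups of Definition
\ref{def:graph}. We start with a lemma on an arbitrary $p$-group $P$. For a
normal subgroup $A$ of $P$, let
$$
J(P,A)=\{x\in\B(P)_{(p)}: f_U(x)=0\text{ for all }U\le A\}.
$$
For $H,H'\le P$ with $\#H\le\#H'$, put
$$
\delta(H,H')=H-\frac{\#H'}{\#H}\cdot H'\in\B(P).
$$
Whenever $\#H\le\#H'\le\#H''$, we have
\begin{equation}\label{eq:cocycle}
\delta(H,H'')=\delta(H,H')+\frac{\#H'}{\#H}\,\delta(H',H'').
\end{equation}

\begin{lemma}\label{lem:kerres}
The $\Z_{(p)}$-module $J(P,A)$ is spanned by the elements $\delta(H,H')$ with
$H\cap A=H'\cap A$.
\end{lemma}
\begin{proof}
For $U\le A$ and $H\le P$, the normality of $A$ gives
$$
f_U(H)=\frac{\#\{g\in P: g^{-1}Ug\le H\cap A\}}{\#H}.
$$
So the stated elements lie in $J(P,A)$. Let $U$ run over representatives of the
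$P$-conjugacy classes of subgroups of $A$, and for each choose $H_U\le P$ of
largest order subject to $H_U\cap A=U$. Modulo the stated elements, any
$x\in J(P,A)$ is congruent to a sum $\sum_Ua_UH_U$. If this sum is non-zero, take
$U$ of largest order with $a_U\ne0$. Then $f_U(x)=a_Uf_U(H_U)\ne0$, a
contradiction.
\end{proof}

For the rest of the section, let $G=C\rtimes P$ be as in Definition
\ref{def:graph}, and \emph{assume that $K\ne\{1\}$ or that $\#C$ is not prime}.
Let $M\subseteq\B(P)_{(p)}$ be the span of the $\delta(H,H')$ with $H,H'\in\cX$,
and let $E\subseteq M$ be the span of those for which $H$ and $H'$ are linked.
We use the map $\rho$ of Section \ref{sec:first} for $q=p$, identifying
$G/O^p(G)=G/C$ with $P$.

\begin{proposition}\label{prop:presentation}
There is an isomorphism $\Prim_F(G)\cong M/E$ that sends every relation $\Theta$
with $\rho(\Theta)\in M$ to the class of $\rho(\Theta)$.
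\end{proposition}
\begin{proof}
Since $p\nmid\#C$, the group $P$ acts non-trivially on a quotient of $C$ of some
prime order $l$. So $G$ has a quotient $C_l\rtimes\bar P$ with
$\bar P\ne\{1\}$ acting faithfully, and this quotient is proper by our
assumption. It is $(p,p)$-Dress and not hypo-elementary, so for a prime $r\ne p$
neither it nor $G$ is $(p,r)$-Dress. By Corollary \ref{cor:notDress},
$\Prim_F(G)_{(r)}=0$. Hence $\Prim_F(G)$ is a finite $p$-group, and Theorem
\ref{thm:local} identifies it with $J_p(G)/I_p(G)$.

For $T\le P$, the group $CT$ is hypo-elementary if and only if $T\le K$. So
$J_p(G)=J(P,K)$. The minimal normal subgroups of $G$ are the $C_{l_j}$ and the
minimal normal subgroups $Z$ of $P$ that lie in $K$. In the same way we find
\begin{gather*}
J_p(CT)=J(T,T\cap K),\qquad J_p(G/C_{l_j})=J(P,K_j),\\
J_p(G/Z)=J(P/Z,K/Z).
\end{gather*}
Apply Lemma \ref{lem:kerres} to all these modules, noting that $K\le K_j$. It
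shows that $J_p(G)$ is spanned by the $\delta(H,H')$ for which $H$ and $H'$ have
the same intersection $U$ with $K$, and that $I_p(G)$ is spanned by those among
them that satisfy at least one of the following conditions:
\begin{enumerate}[leftmargin=*,label={\upshape(\arabic*)}]
\item $\langle H,H'\rangle\ne P$;
\item $H\cap K_j=H'\cap K_j$ for some $j$;
\item $U$ contains a non-trivial normal subgroup of $P$.
\end{enumerate}
The subgroup $U$ is normal in $\langle H,H'\rangle$, so if $U\ne\{1\}$, then (1)
or (3) holds. Let $M'$ be the span of the generators with $U\ne\{1\}$. These
involve no member of $\cX$, so $J_p(G)=M\oplus M'$ and $I_p(G)=E\oplus M'$.
\end{proof}

\begin{lemma}\label{lem:squarefree}
If $l_j^2$ divides $\#C$, then $K_j=K$. If $K_j=K$ for some $j$, then any two
members of $\cX$ are linked, and $M=E$.
\end{lemma}
\begin{proof}
If $l_j^2\mid\#C$, then the kernel of $\Aut C\to\Aut(C/C_{l_j})$ has order
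$l_j\ne p$. The second assertion is immediate from the definitions.
\end{proof}

The following lemma is the reason why only the largest members of $\cX$ matter,
and why $M/E$ is killed by $p$.

\begin{lemma}\label{lem:smaller}
If $H,H'\in\cX$ satisfy $\#H<\#H'<\#P$, then $\delta(H,H')\in E$.
\end{lemma}
\begin{proof}
Let $T$ be a maximal subgroup of $P$ containing $H$, and put $H''=H'\cap T$. Then
$\#H\le\#H'/p\le\#H''$. The group $H''$ is linked to $H$, since both lie in $T$,
and to $H'$, since both lie in $H'\ne P$. Now apply \eqref{eq:cocycle} to $H$,
$H''$, $H'$.
\end{proof}

\begin{theorem}\label{thm:Knontrivial}
Suppose that $K\ne\{1\}$, and let $H_1,\ldots,H_c$ be vertices of $\Gamma(G)$,
one from each component. Then $M/E$ is an $\F_p$-vector space with basis
$H_2-H_1,\ldots,H_c-H_1$.
\end{theorem}
\begin{proof}
All members of $\cX$ are proper subgroups of $P$. By \eqref{eq:cocycle}, $M$ is
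spanned by the $\delta(H,H_1)$ with $H\in\cX$. If $H$ is not a vertex, then
$\delta(H,H_1)\in E$ by Lemma \ref{lem:smaller}. If $H$ is a vertex in the
component of $H_i$, then $H-H_i\in E$. So the $H_i-H_1$ span $M/E$. If $c>1$,
then $H_1\neq\{1\}$, and we may choose $H\le H_1$ of index $p$. By Lemma
\ref{lem:smaller},
$$
p(H_i-H_1)=\delta(H,H_1)-\delta(H,H_i)\in E.
$$

It remains to prove independence. Maximal subgroups of $P$ are normal, so
conjugate vertices are linked. There is therefore a linear map
$\epsilon\colon\B(P)_{(p)}\to\F_p^c$ that sends each vertex in the $i$-th
component to the $i$-th standard basis vector, and all other subgroups to $0$.
Let $H,H'\in\cX$ be linked, with $\#H\le\#H'$. If $H$ is a vertex, then $H'$ is a
vertex in the same component. If $H$ is not a vertex, then either $H'$ is not a
vertex, or $p$ divides $\#H'/\#H$. In every case $\epsilon(\delta(H,H'))=0$. So
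$\epsilon$ kills $E$, while the $\epsilon(H_i-H_1)$ for $i\ge2$ are linearly
independent.
\end{proof}

\begin{theorem}\label{thm:Ktrivial}
Suppose that $K=\{1\}$ and that $\#C$ is not prime. Then $M/E\ne0$ if and only if
$G$ is of type {\upshape(v)}. In that case $M/E$ has order $p$, and is generated
by $H_2-H_1$ for any maximal subgroups $H_1,H_2$ of $P$ with $K_1\le H_1$ and
$K_1\not\le H_2$.
\end{theorem}
\begin{proof}
If some $K_j$ is trivial, then $G$ is not of type (v), and $M=E$ by Lemma
\ref{lem:squarefree}. So assume that no $K_j$ is trivial. By the same lemma $\#C$
is square-free, so $t\ge2$. Each $K_j$ embeds in $\Aut C_{l_j}$, and is therefore
cyclic. Since $K_1\cap K_2=\{1\}$, we have $\#P\ge p^2$, and there is a maximal
subgroup $H_1$ of $P$ containing $K_1$.

Now $\cX$ consists of all subgroups of $P$, and $M$ is spanned by the elements
$y_H=\delta(H,P)$ for $H\ne P$. They have the following properties.
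\begin{enumerate}[leftmargin=*,label={\upshape(\arabic*)}]
\item If $H$ contains some $K_j$, then $H$ is linked to $P$, so $y_H\in E$.
\item If $H$ is not maximal, then $y_H\in E$. Indeed, by \eqref{eq:cocycle} it is
a combination of $\delta(H,H_1)$ and $y_{H_1}$, which lie in $E$ by Lemma
\ref{lem:smaller} and (1).
\item If $H$ is maximal, then $py_H\in E$. Indeed, for $H'$ of index $p$ in $H$
we have $py_H=y_{H'}-\delta(H',H)$.
\item If $H$ and $H'$ are maximal, and for some $j$ neither contains $K_j$, then
$y_H-y_{H'}\in E$. Indeed, both meet $K_j$ in its unique subgroup of index $p$.
\end{enumerate}
Suppose that $M\ne E$. By (2) there is a maximal subgroup $H_2$ with
$y_{H_2}\notin E$, and by (1) it contains no $K_j$. If a maximal subgroup $H$
fails to contain some $K_j$, then $y_H\equiv y_{H_2}$ modulo $E$ by (4), so $H$
contains no $K_j$ by (1). It follows that $y_{H_2}$ generates $M/E$, which has
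order $p$ by (3). It also follows that all the $K_j$ lie in exactly the same
maximal subgroups of $P$, and not in $H_2$. So they have the same non-trivial
image in $P/\Phi(P)$, and $G$ is of type (v).

Conversely, let $G$ be of type (v). Define
$\epsilon\colon\B(P)_{(p)}\to\F_p$ by sending the maximal subgroups that do not
contain $K_1$ to $1$, and all other subgroups to $0$. Let $H\ne H'$ be linked,
with $\#H\le\#H'$. If $H$ is not maximal, then either $H'$ is not maximal or $p$
divides $\#H'/\#H$, so $\epsilon(\delta(H,H'))=0$. If $H$ is maximal, then
$\langle H,H'\rangle=P$, so $H\cap K_j=H'\cap K_j$ for some $j$. Both groups
contain $\Phi(P)$, and $K_j\Phi(P)=K_1\Phi(P)$. So either both contain $K_1$, or
both are maximal and neither contains $K_1$. Again $\epsilon(\delta(H,H'))=0$.
Thus $\epsilon$ kills $E$. Since $K_1\not\le\Phi(P)$, subgroups $H_1,H_2$ as in
the statement exist, and any such pair has $\epsilon(H_2-H_1)=1$. So $M\ne E$,
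and $H_2-H_1$ generates $M/E$.
\end{proof}

\section{Explicit relations}\label{sec:relations}

We now check that the elements named in Theorem \ref{thm:main} are relations,
and then assemble its proof.

\begin{proposition}\label{prop:Theta}
Let $G$ be as in Definition \ref{def:graph}, with $\#C$ square-free, and let
$H,H'\in\cX$ have the same order. Then $\Theta(H,H')\in\K_F(G)$, and
$\rho(\Theta(H,H'))=(-1)^t(H-H')$.
\end{proposition}
\begin{proof}
Only the terms with $U=C$ survive under $\rho$, which gives the second assertion.
Every hypo-elementary subgroup of $G$ is conjugate to a direct product
$A\times T$ with $A\le C$ and $T\le P$. For $U\le C$, the $G$-set $G/UH$ is
isomorphic to $C/U\times P/H$. Here $C$ acts by translation on the first factor,
while $P$ acts by conjugation on the first and by translation on the second.
Hence
$$
f_{A\times T}(\Theta(H,H'))=\bigl(\#(P/H)^T-\#(P/H')^T\bigr)
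\sum_{A\le U\le C}\mu(\#U)\cdot\#(C/U)^T.
$$
If $T\le K$, then the first factor vanishes by Lemma \ref{lem:kerres}. Otherwise
$T$ acts non-trivially on some $C_{l_j}$, and so fixes only its identity element.
Then $C_{l_j}\not\le A$, and for $C_{l_j}\not\le U$ the summands for $U$ and for
$UC_{l_j}$ cancel. Theorem \ref{thm:Conlon} completes the proof.
\end{proof}

The next proposition is \cite[Theorem 4.2]{BS} with the hypotheses on $D$
removed. We need the extra generality for type (iii).

\begin{proposition}\label{prop:affine}
Let $G=W\rtimes D$, where $W=(C_l)^d$ for a prime $l\ne p$, and $D$ is any finite
group. Then \eqref{eq:affine} is a relation.
\end{proposition}
\begin{proof}
Identify $F[G/D]$ with $F[W]$, on which $W$ acts by translation and $D$ by
conjugation. For $U\le W$ put $\eta_U=(\#U)^{-1}\sum_{u\in U}u$. Evaluating at
complex characters shows that $\eta_W$ and the $\eta_U-\eta_W$, for $U$ of index
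$l$, are orthogonal idempotents of $\Z[1/l][W]$ with sum $1$. Since $l$ is a
unit in $F$, we obtain
$$
F[W]=F\oplus\bigoplus_{(W:U)=l}Y_U,\qquad Y_U=(\eta_U-\eta_W)F[W].
$$
The group $G$ permutes the $Y_U$ as it permutes the $U$, with stabilisers
$\N_G(U)=W\N_D(U)$. As modules under $\N_G(U)$, we have
$$
Y_U\oplus F\cong\eta_UF[W]\cong F[W/U]\cong F[\N_G(U)/U\N_D(U)].
$$
So in the Grothendieck ring, the orbit of $U$ contributes
$F[G/U\N_D(U)]-F[G/W\N_D(U)]$ to $F[G/D]-F$, as required.
\end{proof}

\begin{lemma}\label{lem:line}
If $G$ is of type {\upshape(ii)} with $d=1$, then \eqref{eq:line} is a relation.
\end{lemma}
\begin{proof}
A hypo-elementary subgroup $T$ of $G$ is equal to $W$ or is conjugate to a
subgroup of $D$. For $H\le D$, the value of $f_T(H-WH)$ is $(l-1)(D:H)$ if
$T=\{1\}$, is $-(D:H)$ if $T=W$, and is $0$ otherwise. So $f_T$ kills
$(D^r-WD^r)-r(D-G)$.
\end{proof}

\begin{lemma}\label{lem:coeffone}
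Suppose that $G$ is not a Dress group. For each prime $r\mid\#G$, let $n_r$ be
the largest divisor of $\#G$ prime to $r$, and choose integers $b_r$ with
$\sum_rb_rn_r=1$. Then, with $e_r$ as in Theorem \ref{thm:idempotent},
$\sum_rb_rn_re_r$ is a relation in which $G$ has coefficient $1$.
\end{lemma}
\begin{proof}
The $b_r$ exist because no prime divides all the $n_r$. The denominators of
$e_r$ divide $\#G$ and are prime to $r$, so $n_re_r\in\B(G)$. It is a relation by
Corollary \ref{cor:notDress} and Theorem \ref{thm:Conlon}, and $f_G(e_r)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $p\nmid\#G$, then the hypo-elementary subquotients of $G$ are the cyclic ones,
so $\Prim_F(G)=\Prim_\Q(G)$ by Theorem \ref{thm:Conlon}. This proves (B)(i).

Suppose that $\Prim_F(G)\ne0$. If $G$ is not a Dress group, then it is of type
(ii), (iii) or (iv) by Theorem \ref{thm:notDress}(a). If it is a Dress group,
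then by Corollary \ref{cor:Dress} it is of type (i) or is as in Definition
\ref{def:graph}. In the latter case it is of type (ii) if $K=\{1\}$ and $\#C$ is
prime. Otherwise it is of type (v) or (vi), by Proposition
\ref{prop:presentation} and Theorems \ref{thm:Knontrivial} and
\ref{thm:Ktrivial}. So the conditions in (A) are necessary. Their sufficiency
follows from (B), to which we now turn.

In types (v) and (vi), $\#C$ is square-free by Lemma \ref{lem:squarefree}. Part
(B) follows from Proposition \ref{prop:presentation}, Theorems
\ref{thm:Knontrivial} and \ref{thm:Ktrivial}, and Proposition \ref{prop:Theta}.

If $G$ is of type (ii) with $d=1$, and $\#D$ is a power of a prime $r$, then the
claim is that $\Prim_F(G)$ is infinite cyclic, generated by $D^r-WD^r+rG-rD$.
This is \cite[Proposition 4.1(ii)]{BS}.

For all other groups of types (ii), (iii) and (iv), Theorem
\ref{thm:notDress}(b) gives the structure of $\Prim_F(G)$, and shows that
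generators are recognised by the coefficient of $G$. The proposed elements are
relations by Proposition \ref{prop:affine} and Lemmas \ref{lem:line} and
\ref{lem:coeffone}. In types (ii) and (iv), the coefficient of $G$ in them is
$1$. In type (iii), the group $D$ normalises either $2$ or $l+1$ subgroups of
index $l$ in $W$, so the coefficient of $G$ in \eqref{eq:affine} is $-1$ or
$-l$. Both are prime to $q$, because $q$ divides $l-1$.
\end{proof}

\section{The graphs that occur}\label{sec:graphs}

We first describe case (vi) without a graph when $C$ has prime order. The rest
of the section proves Theorem \ref{thm:graphs}.

\begin{proposition}\label{prop:oneprime}
Let $G=C_l\rtimes P$ be as in Definition \ref{def:graph}, with $l$ prime and
$K\ne\{1\}$. Then $\Prim_F(G)\ne0$ if and only if $P$ is generated by two
complements of $K$. In that case $\Prim_F(G)\cong(\Z/p\Z)^{c-1}$, where $c$ is
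the number of maximal subgroups of $P$ that contain a complement of $K$.
\end{proposition}
\begin{proof}
Here $K_1=P$, so distinct vertices are adjacent if and only if they lie in a
common maximal subgroup. Since $P/K$ is cyclic, just one maximal subgroup
contains $K$. If $K$ has no complement, then this subgroup contains every vertex,
and $\Gamma(G)$ is connected. Otherwise the vertices are the complements, and
$\Gamma(G)$ is complete unless two of them generate $P$. If two of them do, then
$P/\Phi(P)$ has order $p^2$. Every complement is cyclic and not contained in
$\Phi(P)$, so it lies in exactly one maximal subgroup. The components therefore
correspond to the maximal subgroups containing a complement, and there are at
least two of these.
\end{proof}

For example, if $C_p$ acts faithfully on $C_l$, then $G=(C_l\rtimes C_p)\times
C_p$ has $\Prim_F(G)\cong(\Z/p\Z)^{p-1}$.

To realise arbitrary graphs we use $p$-groups of nilpotency class $2$. Let $k$ be
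a finite field of characteristic $p$, and let $n\ge1$. Let $S_1$ and $S_2$ be
the spaces of linear and of quadratic forms in a polynomial ring over $k$ on a
non-empty finite set of variables. Put
$$
V=(S_1\times S_1)^n,\qquad Z=(S_2)^n,
$$
and define $t$ by $\#V=p^{2t}$. For $v=(x_i,y_i)_i$ and $v'=(x'_i,y'_i)_i$ in
$V$, let $b(v,v')=(x_iy'_i)_i\in Z$. Call an additive subgroup of $V$
\emph{isotropic} if $b$ is symmetric on it. For $a\in k$ put
$\Lambda_a=\{(x,ax):x\in S_1\}$, and put $\Lambda_\infty=0\times S_1$. For
$\lambda\in(k\cup\{\infty\})^n$ let $V_\lambda=\prod_i\Lambda_{\lambda_i}$.

\begin{lemma}\label{lem:isotropic}
The isotropic subgroups of $V$ of order $p^t$ are the $V_\lambda$.
\end{lemma}
\begin{proof}
Each $V_\lambda$ is isotropic of order $p^t=(\#S_1)^n$. Conversely, let
$A\le S_1\times S_1$ be one of the $n$ projections of an isotropic subgroup, and
suppose that $0\ne(x,y)\in A$. Then $xy'=x'y$ for all $(x',y')\in A$. If $x$ and
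$y$ are linearly dependent over $k$, then $(x,y)$ lies in some $\Lambda_a$, and
cancelling $x$ or $y$ gives $A\le\Lambda_a$. If they are independent, then unique
factorisation gives $A\le k\cdot(x,y)$, so $\#A\le\#k<\#S_1$. Thus
$\#A\le\#S_1$, with equality only for the $\Lambda_a$. A subgroup is contained in
the product of its projections, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem:construction}
Let $\theta\colon V\to\F_p^t$ be a homomorphism for which the set
$$
X_\theta=\{\lambda\in(k\cup\{\infty\})^n:\theta\text{ is injective on }V_\lambda\}
$$
is non-empty. Then there is a group $G$ as in Definition \ref{def:graph}, with
this value of $t$ and with $K\ne\{1\}$, and there is a surjection from the
vertices of $\Gamma(G)$ to $X_\theta$, such that two vertices are linked if and
only if their images agree in at least one coordinate.
\end{lemma}
\begin{proof}
Let $\tilde V$ be a free $\Z/p^2\Z$-module with $\tilde V/p\tilde V=V$, and pull
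$b$ back to $\tilde V$. Let $P$ be the set $\tilde V\times Z$ with the group law
$$
(v,z)(v',z')=(v+v',\,z+z'+b(v,v')).
$$
We have $(v,z)^m=(mv,\,mz+\binom m2b(v,v))$, and $p$ divides $\binom{p^2}2$, so
$P$ has exponent $p^2$. The commutator of $(v,z)$ and $(v',z')$ is
$(0,b(v,v')-b(v',v))$. Products of linear forms span $S_2$, so $[P,P]=Z$ and
$P/\Phi(P)=V$. Moreover, a subgroup of $P$ is abelian if and only if its image in
$V$ is isotropic.

Since $X_\theta$ is non-empty, $\theta$ is surjective. Lift it to a surjection
$\tilde V\to(\Z/p^2\Z)^t$, and let $\chi\colon P\to(\Z/p^2\Z)^t$ be the resulting
homomorphism. By Dirichlet's theorem there are distinct primes
$l_1,\ldots,l_t\equiv1\pmod{p^2}$. Let $P$ act on $C_{l_j}$ through the $j$-th
coordinate of $\chi$ and an embedding of $\Z/p^2\Z$ in $\Aut C_{l_j}$. Put
$G=(C_{l_1}\times\cdots\times C_{l_t})\rtimes P$. Then $K=\ker\chi$ contains
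$Z\ne0$, and $K_j$ is the preimage under $\chi$ of the $j$-th coordinate axis.

Let $\lambda\in X_\theta$, and lift an $\F_p$-basis of $V_\lambda$ to $P$. The
lifts generate an abelian group of order at most $p^{2t}$, on which $\chi$ is
surjective. This group is therefore a complement of $K$. So the vertices of
$\Gamma(G)$ are the complements of $K$. Conversely, every complement is
isomorphic to $(\Z/p^2\Z)^t$. Its image in $V$ is isotropic of order at most
$p^t$, and $\theta$ is surjective on it. By Lemma \ref{lem:isotropic}, this image
is $V_\lambda$ for a unique $\lambda\in X_\theta$. This defines the surjection.

Let $H$ and $H'$ be vertices with images $\lambda$ and $\lambda'$. They fail to
generate $P$ if and only if $V_\lambda+V_{\lambda'}\ne V$. This is equivalent to
$V_\lambda\cap V_{\lambda'}\ne0$, and so to $\lambda_i=\lambda'_i$ for some $i$.
The other way of being linked adds nothing. Indeed, if $H\cap K_j=H'\cap K_j$,
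then this group contains an element that $\chi$ sends to the $j$-th standard
basis vector. That element is not in $\Phi(P)$, so again
$V_\lambda\cap V_{\lambda'}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
(a) Vertices lying in a common maximal subgroup of $P$ are linked. So it suffices
to find at most $p^t$ maximal subgroups such that every vertex lies in one of
them. The group $P/K$ embeds in a product of $t$ cyclic groups, so
$\#\Hom(P/K,C_p)\le p^t$. If $K$ has no complement, then every vertex lies in a
maximal subgroup containing $K$, and there are fewer than $p^t$ of these.
Otherwise the vertices are the complements. Choose $K'$ of index $p$ in $K$ and
normal in $P$. For each vertex $H$, the group $K'H$ is maximal in $P$, and
$K'H/K'$ is a complement of the central subgroup $K/K'$ of $P/K'$. The number of
such complements is $\#\Hom(P/K,C_p)$. This proves the bound.

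To attain it, apply Lemma \ref{lem:construction} with $\#k=p^t$, one variable,
$n=1$, and $\theta(x,y)=x$. Then $X_\theta=k$, and $\Gamma(G)$ has $p^t$
components.

(b) Let $\Delta$ have $m$ vertices and $n-1$ edges, and choose $k$ with $\#k>m$.
Choose $n$ functions from the vertex set to $k$: one that is injective, and for
each edge one that takes equal values on its two ends and on no other pair of
distinct vertices. They identify the vertex set with a subset $X\subseteq k^n$,
in which distinct points are adjacent if and only if they agree in some
coordinate. By Lemma \ref{lem:construction}, it is enough to arrange that
$X_\theta=X$.

For each $\nu\in k^n\setminus X$, choose $a^\nu\in k^n$ such that
$$
\sum_ia^\nu_i(\lambda_i-\nu_i)\ne0\qquad\text{for all }\lambda\in X.
$$
This is possible because $m<\#k$ hyperplanes do not cover $k^n$. Take one
variable for each $\nu\in k^n\setminus X$, and one more, indexed by $*$. Sorting
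coefficients by variable decomposes $V$ into blocks $k^n\times k^n$, one for each
variable, and every $V_\lambda$ is the direct sum of its intersections with the
blocks. Let $\theta$ be the direct sum of the following maps
$k^n\times k^n\to k^n$, where we identify the total target, of order $p^t$, with
$\F_p^t$:
\begin{align*}
\theta_*(x,y)&=x,\\
\theta_\nu(x,y)&=\Bigl(x_1-x_2,\ \ldots,\ x_{n-1}-x_n,\
\sum_ia_i^\nu(y_i-\nu_ix_i)\Bigr).
\end{align*}
The map $\theta_*$ is injective on its block of $V_\lambda$ if and only if
$\lambda\in k^n$. For such $\lambda$, the map $\theta_\nu$ is injective on its
block of $V_\lambda$ if and only if $\sum_ia_i^\nu(\lambda_i-\nu_i)\ne0$. If
$\lambda\in X$, this holds for all $\nu$, and if $\lambda\notin X$, it fails for
$\nu=\lambda$. Hence $X_\theta=X$.

For the last assertion of the theorem, let $\Delta$ have $c$ vertices and no
edges. Then $\Prim_F(G)\cong(\Z/p\Z)^{c-1}$, by Proposition
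\ref{prop:presentation} and Theorem \ref{thm:Knontrivial}.
\end{proof}

\end{document}
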